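# A short proof of the asymptotics of spherical integrals of sublinear rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Husson and Ko proved that a spherical integral of rank $k=o(N)$ is, to leading exponential order, a product of $k$ rank-one integrals, even in the presence of outliers. We give a short, self-contained proof. The lower bound is Jensen's inequality for one Gaussian measure. The upper bound is one Gaussian integral, with a matrix Lagrange multiplier supplied by Lidskii's inequality. No earlier result on spherical integrals is used, not even the rank-one case. The proof also gives an error bound $O((k/N)^{1/4})$, valid for all $k$ and $N$.

## 1. Introduction

### The theorem

Let $\mathbb F=\mathbb R$ if $\beta=1$ and $\mathbb F=\mathbb C$ if $\beta=2$. For self-adjoint $A,D\in\mathbb F^{N\times N}$ put
$$
I_N(D,A)=\int \exp\Big(\frac{\beta N}{2}\operatorname{tr}(AUDU^*)\Big)\,dU ,
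$$
where $dU$ is the Haar probability measure on the orthogonal or unitary group.

Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $A$, and let $\mu_A=\frac1N\sum_i\delta_{\lambda_i}$. Suppose that the spectrum of $D$ consists of
$$
\theta_1\ge\dots\ge\theta_l\ge 0\ge\theta_{l+1}\ge\dots\ge\theta_k
$$
and $N-k$ further zeros, where $1\le k\le N$ and $0\le l\le k$. Pair $\theta_j$ with the eigenvalue
$$
a_j=\lambda_{i(j)},\qquad i(j)=\begin{cases} j, & j\le l,\\ N-k+j, & j>l.\end{cases}
$$

Let $\mu$ be a compactly supported probability measure, and let $G_\mu(z)=\int (z-x)^{-1}d\mu(x)$, extended to the edges of the support by one-sided limits. For $\theta>0$ and $\lambda\in\mathbb R$, put $\lambda'=\max(\lambda,\max\operatorname{supp}\mu)$. Let $v=\lambda'$ if $G_\mu(\lambda')\le\theta$, and $v=G_\mu^{-1}(\theta)>\lambda'$ otherwise. Define
$$
J(\theta,\lambda,\mu)=\theta\lambda'+(v-\lambda')G_\mu(v)-\log\theta-\int\log(v-x)\,d\mu(x)-1 .
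$$
As usual, $J(0,\lambda,\mu)=0$. For $\theta<0$ we set $J(\theta,\lambda,\mu)=J(-\theta,-\lambda,\check\mu)$, where $\check\mu$ is the image of $\mu$ under $x\mapsto -x$.

**Theorem 1** (Husson–Ko [HK]). *Let $A_N,D_N$ be as above, with uniformly bounded operator norms. Suppose that $k=k(N)=o(N)$ and that $\mu_{A_N}\to\mu$ weakly. Then*
$$
\lim_{N\to\infty}\bigg|\frac{2}{\beta Nk}\log I_N(D_N,A_N)-\frac1k\sum_{j=1}^k J(\theta_j,a_j,\mu)\bigg|=0 .
$$

Here $l$, $\theta_j$ and $a_j$ depend on $N$ and need not converge.

### Previous work

Guionnet and Maïda [GM] treated rank one, and also rank $O(N^{1/2-\eta})$ for small $\theta_j$. Collins and Śniady [CS] treated $k=o(N)$ when $A_N$ has no outliers, in which case the pairing plays no role. Guionnet and Husson [GH] treated fixed $k$ with outliers. They discretize the spectrum, use large deviations for Dirichlet laws, and argue by induction on the rank.

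The only proof of Theorem 1 that I know of is the one in [HK]; I refer throughout to its arXiv version. Its upper bound uses the Jacobi density of a corner of a Haar matrix, Selberg's integral, an iterated interlacing inequality and the rank-one theorem. This leads to a variational problem over the spectra allowed by Horn's problem. That problem is bounded indirectly, by constructing an auxiliary integral of fixed rank and applying [GH]. The lower bound uses, in addition, localization, covering and equicontinuity estimates.

### What is new

We prove a finite-$N$ inequality from which Theorem 1 follows by continuity. For real $\theta,a$ and a compactly supported probability measure $\nu$, put
$$
f(t;\theta,a,\nu)=\theta a+t-1-\int\log\big(t+(\theta a-\theta x)_+\big)\,d\nu(x),
\qquad
F(\theta,a,\nu)=\inf_{t>0}f(t;\theta,a,\nu).
$$
The function $F$ is a version of $J$ that remains well behaved when $a$ lies inside the spectrum (see Section 4).

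**Theorem 2.** *For each $K$ there is a constant $C$ such that, for all $1\le k\le N$ and all $A,D$ as above with $\|A\|,\|D\|\le K$,*
$$
\bigg|\frac{2}{\beta Nk}\log I_N(D,A)-\frac1k\sum_{j=1}^kF(\theta_j,a_j,\mu_A)\bigg|\le C\Big(\frac kN\Big)^{1/4}.
$$

The proof uses Gaussian integrals, the inequalities of Jensen and Markov, and basic linear algebra. It needs none of the machinery listed above, and it reproves the rank-one and fixed-rank theorems along the way. Its key step, Lemma 5, also gives the direct solution of the variational problem that Husson and Ko ask for in [HK, §3.1].

Several ingredients are borrowed. Representing Haar vectors by Gaussians and tilting the Gaussian measure is the method of [GM]. Separating the rows that carry the extreme eigenvalues comes from [HK]. Matrix Lagrange multipliers are standard for spherical spin glasses; see for example [PT]. The proof of Lidskii's inequality [L] included below is that of Li and Mathias [LM]. The new point is that the multiplier can be chosen with a *fixed spectrum*, whatever the values of the separated rows. The Gaussian integral over the remaining rows then does not depend on those values.

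**Notation.** We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Frobenius norms. A scalar added to a matrix stands for that multiple of the identity. Complex Gaussians are circularly symmetric about their mean, and $\operatorname{Var}\xi=\mathbb E|\xi-\mathbb E\xi|^2$. We assume $K\ge1$, and $C$ denotes constants depending only on $K$.

## 2. Three elementary lemmas

The first lemma concerns the scalar function $f$. Let $\mathcal K=[-K,K]^2\times\mathcal P([-K,K])$. With the weak topology on the last factor, this is a compact metrizable space.

**Lemma 3.**

(a) *For $(\theta,a,\nu)\in\mathcal K$ and $0<\varepsilon\le1$, there is $t\in[\varepsilon,1]$ with $F\le f(t)\le F+\varepsilon$ and $0\le tf'(t)\le\varepsilon$.*

(b) *On $\mathcal K$, the function $F$ is uniformly continuous, and it is $3K$-Lipschitz in $\theta$.*

*Proof.* We have
$$
f'(t)=1-\int\frac{d\nu(x)}{t+(\theta a-\theta x)_+}\in[1-1/t,\,1].
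$$
So the minimum of $f$ on $[\varepsilon,\infty)$ is attained at some $t\in[\varepsilon,1]$, and it exceeds $F$ by at most $\varepsilon$. At this point either $f'(t)=0$, or $t=\varepsilon$ and $0\le f'(t)\le1$. This proves (a).

Since $f$ is jointly continuous on the compact set $[\varepsilon,1]\times\mathcal K$, the function $\min_{[\varepsilon,1]}f$ is continuous on $\mathcal K$. It converges uniformly to $F$ as $\varepsilon\to0$. So $F$ is continuous, and hence uniformly continuous.

Finally, changing $\theta$ to $\theta'$, with $|\theta-\theta'|=\eta$, changes $(\theta a-\theta x)_+$ by at most $2K\eta$. Therefore $f(t+2K\eta;\theta',a,\nu)\le f(t;\theta,a,\nu)+3K\eta$, which gives the Lipschitz bound. ∎

The second lemma lets us replace orthonormal frames by Gaussian matrices. By invariance of Haar measure we may take $A=\operatorname{diag}(\lambda_1,\dots,\lambda_N)$ and $D=\Theta\oplus0$, where $\Theta=\operatorname{diag}(\theta_1,\dots,\theta_k)$. For $X\in\mathbb F^{N\times k}$ of rank $k$, put
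$$
H(X)=\operatorname{tr}(X^*AX\Theta)=\sum_{i,j}\lambda_i\theta_j|X_{ij}|^2,\qquad
\Delta(X)=\|X^*X-1\|_1,\qquad
U(X)=X(X^*X)^{-1/2}.
$$

**Lemma 4.**

(a) $|H(X)-H(U(X))|\le3K^2\Delta(X)$.

(b) *If the entries of $X$ are independent Gaussians, not necessarily centred, with variances at most $\sigma^2$, and if $\mathbb EX^*X=1$, then $\mathbb E\Delta(X)\le2\sigma k^{3/2}$.*

*Proof.* (a) Write $X=U(1+R)$, where $U=U(X)$ and $R=(X^*X)^{1/2}-1$. Then
$$
|H(X)-H(U)|=\big|\operatorname{tr}\big(U^*AU\,(R\Theta+\Theta R+R\Theta R)\big)\big|\le K^2\big(2\|R\|_1+\|R\|_2^2\big).
$$
For $s\ge0$, both $|s-1|$ and $(s-1)^2$ are at most $|s^2-1|$. So $\|R\|_1$ and $\|R\|_2^2$ are both at most $\Delta(X)$.

(b) For two distinct entries $\xi,\eta$ of $X$,
$$
\operatorname{Var}(\bar\xi\eta)=\mathbb E|\xi|^2\,\mathbb E|\eta|^2-|\mathbb E\xi|^2|\mathbb E\eta|^2\le\sigma^2\big(\mathbb E|\xi|^2+\mathbb E|\eta|^2\big),
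$$
$$
\operatorname{Var}|\xi|^2=\tfrac2\beta\,(\operatorname{Var}\xi)\big(\operatorname{Var}\xi+2|\mathbb E\xi|^2\big)\le4\sigma^2\,\mathbb E|\xi|^2 .
$$
The rows are independent and $\sum_i\mathbb E|X_{ij}|^2=1$, so every entry of $X^*X$ has variance at most $4\sigma^2$. Hence $\mathbb E\Delta^2\le k\,\mathbb E\|X^*X-1\|_2^2\le4\sigma^2k^3$. ∎

The third lemma produces the Lagrange multiplier. It is responsible for the pairing of $\theta_j$ with $\lambda_j$. Note that the numbers $z_j$ in it are not assumed to be ordered.

**Lemma 5.** *Let $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_l)$ and $\Theta_+=\operatorname{diag}(\theta_1,\dots,\theta_l)$ have nonincreasing diagonals, and let $z_j\ge\lambda_j$ for each $j\le l$. For every $Y\in\mathbb F^{l\times l}$ there is a self-adjoint $Z\in\mathbb F^{l\times l}$ with eigenvalues $z_1,\dots,z_l$ such that*
$$
\operatorname{tr}(Y^*\Lambda Y)+\operatorname{tr}\big(Z(\Theta_+-Y^*Y)\big)\le\sum_{j\le l}z_j\theta_j .
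$$

*Proof.* Let $B=Y^*Y$ and $W=\Theta_+-B$ have eigenvalues $\psi_1\ge\dots\ge\psi_l$ and $\phi_1\ge\dots\ge\phi_l$, respectively. Put $d_j=\theta_j-\psi_j$. Lidskii's inequality states that
$$
\sum_{j\in S}d_j\le\phi_1+\dots+\phi_r\qquad\text{whenever }|S|=r. \tag{1}
$$
To prove it, let $P=(W-\phi_r)_+$, and let $\psi'_1\ge\dots\ge\psi'_l$ be the eigenvalues of $B+P$. Ordered eigenvalues are monotone in the matrix. Since $B\le B+P$ and $\Theta_+\le B+P+\phi_r$, we get $\psi_j'\ge\psi_j$ and $d_j\le\phi_r+\psi'_j-\psi_j$. The left side of (1) is therefore at most $r\phi_r+\operatorname{tr}P=\phi_1+\dots+\phi_r$. For $r=l$, equality holds in (1), by taking traces.

Choose a permutation $\pi$ with $z_{\pi(1)}\le\dots\le z_{\pi(l)}$. In an orthonormal basis in which $W=\operatorname{diag}(\phi_r)$, define $Z=\operatorname{diag}(z_{\pi(r)})$. Summation by parts and (1) give
$$
\sum_jz_jd_j-\operatorname{tr}(ZW)=\sum_{r<l}\big(z_{\pi(r+1)}-z_{\pi(r)}\big)\sum_{s\le r}\big(\phi_s-d_{\pi(s)}\big)\ge0 .
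$$
Since $\psi_j\ge0$ and $\lambda_j\le z_j$, it follows that
$$
\sum_j\lambda_j\psi_j+\operatorname{tr}(ZW)\le\sum_jz_j(\psi_j+d_j)=\sum_jz_j\theta_j. \tag{2}
$$
Finally, $YY^*$ has eigenvalues $\psi_j$. The classical trace inequality for self-adjoint matrices therefore gives $\operatorname{tr}(\Lambda YY^*)\le\sum_j\lambda_j\psi_j$. ∎

## 3. Proof of Theorem 2

### Setup

Put $n=\beta N/2$, $\varepsilon=(k/N)^{1/4}$ and $I=I_N(D,A)$. Normalize Lebesgue measure on $\mathbb F$ so that $\int e^{-n|x|^2}dx=1$. Then, for a positive definite matrix $M$ and a row vector $x$,
$$
\frac1n\log\int e^{-n\,xMx^*}dx=-\frac1N\log\det M. \tag{3}
$$

Under the probability density $p(X)=e^{-n\|X\|_2^2}$ on $\mathbb F^{N\times k}$, the entries are independent centred Gaussians of variance $1/N$. Left multiplication by an orthogonal or unitary matrix preserves $p$ and $X^*X$, and it multiplies $U(X)$ by the same matrix. So $U(X)$ is distributed as the first $k$ columns of a Haar matrix and is independent of $X^*X$. In particular,
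$$
I=\mathbb E_p\,e^{nH(U(X))}.
$$

We may assume that $|\theta_j|\ge\varepsilon$ for all $j$. Indeed, replace $\theta_j$ by $\max(\theta_j,\varepsilon)$ for $j\le l$, and by $\min(\theta_j,-\varepsilon)$ for $j>l$. This changes $H(U(X))$, and hence $\frac1n\log I$, by at most $Kk\varepsilon$. By Lemma 3(b), it changes $\sum_jF(\theta_j,a_j,\mu_A)$ by at most $3Kk\varepsilon$.

Let $t_j\in[\varepsilon,1]$ be given by Lemma 3(a) for $(\theta_j,a_j,\mu_A)$, and put
$$
c_{ij}=t_j+(\theta_ja_j-\theta_j\lambda_i)_+\in[\varepsilon,\,1+2K^2].
$$
The value and the derivative of $f(\,\cdot\,;\theta_j,a_j,\mu_A)$ at $t_j$ are
$$
f_j=\theta_ja_j+t_j-1-\frac1N\sum_i\log c_{ij},\qquad m_j=1-\frac1N\sum_i\frac1{c_{ij}} .
$$
By Lemma 3(a), we have $0\le t_jm_j\le\varepsilon$, and it suffices to prove
$$
\Big|\frac1n\log I-\sum_jf_j\Big|\le Ck\varepsilon. \tag{4}
$$

### Lower bound

Let $q$ be the density under which the $X_{ij}$ are independent Gaussians with variance $1/(Nc_{ij})$ and mean $b_{ij}=\sqrt{m_j}\,\mathbf 1_{i=i(j)}$. That is,
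$$
q(X)=\prod_{i,j}c_{ij}^{\beta/2}\,e^{-nc_{ij}|X_{ij}-b_{ij}|^2}.
$$
Then $\mathbb E_qX^*X=1$. On the diagonal this is the definition of $m_j$, and off the diagonal it holds because the indices $i(j)$ are distinct. In particular $\mathbb E_q\|X\|_2^2=k=\sum_{i,j}c_{ij}\operatorname{Var}X_{ij}$, so
$$
\frac1n\,\mathbb E_q\log\frac qp=\frac1N\sum_{i,j}\log c_{ij}.
$$
Since $\theta_j(a_j-\lambda_i)\le c_{ij}-t_j$, we also have
$$
\mathbb E_qH(X)=\sum_j\Big(\theta_ja_j-\frac1N\sum_i\frac{\theta_j(a_j-\lambda_i)}{c_{ij}}\Big)\ge\sum_j\big(\theta_ja_j-1+t_j-t_jm_j\big).
$$
Jensen's inequality, Lemma 4(a) and $t_jm_j\le\varepsilon$ now give
$$
\frac1n\log I\ \ge\ \mathbb E_qH(U(X))-\frac1n\,\mathbb E_q\log\frac qp\ \ge\ \sum_jf_j-k\varepsilon-3K^2\,\mathbb E_q\Delta .
$$
Lemma 4(b), with $\sigma^2=1/(N\varepsilon)$, gives $\mathbb E_q\Delta\le2k\varepsilon^{3/2}$. This proves the lower bound in (4).

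### Upper bound

Put $\delta=4k\varepsilon^2$. Lemma 4(b), with $\sigma^2=1/N$, and Markov's inequality give $\mathbb P_p(\Delta\le\delta)\ge\frac12$. Since $U(X)$ and $\Delta(X)$ are independent, Lemma 4(a) yields
$$
I\le2\,\mathbb E_p\big[e^{nH(U(X))}\mathbf 1_{\Delta\le\delta}\big]\le2e^{3K^2n\delta}\,\mathbb E_p\big[e^{nH(X)}\mathbf 1_{\Delta\le\delta}\big].
$$

Split $X=(X_+,X_-)$ and $\Theta=\Theta_+\oplus\Theta_-$ after the $l$-th column. The blocks $X_\pm$ are independent. Also $\Delta(X_\pm)\le\Delta(X)$, since passing to a principal submatrix does not increase the trace norm. Hence
$$
I\le2e^{3K^2n\delta}\,T_+T_-,\qquad
T_\pm=\int_{\Delta(X_\pm)\le\delta}e^{\,n[\operatorname{tr}(X_\pm^*AX_\pm\Theta_\pm)-\|X_\pm\|_2^2]}\,dX_\pm ,
$$
where an empty block contributes the factor $1$. We will show that
$$
\frac1n\log T_+\le\sum_{j\le l}f_j+Ck\varepsilon. \tag{5}
$$
The same argument applies to $(-A,-\Theta_-)$, with rows and columns in reverse order, and gives $\frac1n\log T_-\le\sum_{j>l}f_j+Ck\varepsilon$. Since $\frac1n\log2+3K^2\delta\le Ck\varepsilon$, the upper bound in (4) will follow.

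To prove (5), let $x_1,\dots,x_N$ be the rows of $X_+$, and put $y_i=x_i\Theta_+^{1/2}$. **Fix the first $l$ rows**, and let $Y$ be the matrix with rows $y_1,\dots,y_l$. Apply Lemma 5 with
$$
z_j=\lambda_j+t_j/\theta_j\qquad(j\le l).
$$
It gives a matrix $Z$ that depends only on the fixed rows and satisfies $\|Z\|\le K+1/\varepsilon$.

Suppose that $\Delta(X_+)\le\delta$. Then the matrix
$$
Y^*Y+\sum_{i>l}y_i^*y_i=\Theta_+^{1/2}X_+^*X_+\Theta_+^{1/2}
$$
is within $K\delta$ of $\Theta_+$ in trace norm. As $\|Z\|K\delta\le Ck\varepsilon$, Lemma 5 gives
$$
\operatorname{tr}(Y^*\Lambda Y)+\sum_{i>l}y_iZy_i^*\le\sum_{j\le l}z_j\theta_j+Ck\varepsilon .
$$
Moreover $\big|\|X_+\|_2^2-l\big|\le\delta$, so
$$
-\|X_+\|_2^2+\varepsilon\sum_{i\le l}|x_i|^2\le-l+Ck\varepsilon .
$$
Add these two inequalities. Using $\operatorname{tr}(X_+^*AX_+\Theta_+)=\operatorname{tr}(Y^*\Lambda Y)+\sum_{i>l}\lambda_i|y_i|^2$ and $z_j\theta_j=\theta_ja_j+t_j$, we obtain
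$$
\operatorname{tr}(X_+^*AX_+\Theta_+)-\|X_+\|_2^2\le\sum_{j\le l}(\theta_ja_j+t_j-1)-\varepsilon\sum_{i\le l}|x_i|^2-\sum_{i>l}x_iM_ix_i^*+Ck\varepsilon, \tag{6}
$$
where $M_i=\Theta_+^{1/2}(Z-\lambda_i)\Theta_+^{1/2}$.

For $j\le l<i$ we have $z_j>\lambda_j\ge\lambda_i$. So $M_i$ is positive definite, and
$$
\det M_i=\prod_{j\le l}\theta_j(z_j-\lambda_i)=\prod_{j\le l}c_{ij}.
$$
Insert (6) into the definition of $T_+$, drop the constraint, and integrate over $x_{l+1},\dots,x_N$ using (3). The resulting bound does not involve $Z$, so no measurable choice of $Z$ is needed. Integrating it over $x_1,\dots,x_l$ gives
$$
\begin{aligned}
\frac1n\log T_+&\le\sum_{j\le l}\Big(\theta_ja_j+t_j-1-\frac1N\sum_{i>l}\log c_{ij}\Big)-\frac{l^2}N\log\varepsilon+Ck\varepsilon\\
&=\sum_{j\le l}f_j+\frac1N\sum_{i,j\le l}\log\frac{c_{ij}}\varepsilon+Ck\varepsilon .
\end{aligned}
$$
The double sum, with its factor $1/N$, is at most $Ck^2/(N\varepsilon)=Ck\varepsilon^3$. This proves (5), and hence Theorem 2. ∎

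## 4. Proof of Theorem 1

We first identify $F$ with $J$. For $\theta>0$,
$$
J(\theta,\lambda,\mu)=\inf_{z>\lambda'}\Big\{\theta z-1-\log\theta-\int\log(z-x)\,d\mu(x)\Big\}=F(\theta,\lambda',\mu). \tag{7}
$$
Indeed, the expression in braces is convex in $z$, with derivative $\theta-G_\mu(z)$. Its infimum is therefore its value at $v$, by monotone convergence in the case $v=\lambda'$. This value is $J$, because $\theta v=\theta\lambda'+(v-\lambda')G_\mu(v)$ in both cases of the definition of $v$. The second equality is the substitution $t=\theta(z-\lambda')$.

Put $a_j'=\max(a_j,\max\operatorname{supp}\mu)$ for $j\le l$, and $a_j'=\min(a_j,\min\operatorname{supp}\mu)$ for $j>l$. By (7), its reflection, and $F(0,\cdot,\cdot)=0$,
$$
J(\theta_j,a_j,\mu)=F(\theta_j,a_j',\mu)\qquad\text{for all }j.
$$

Fix $\eta>0$. By weak convergence, for large $N$ at least a fixed positive fraction of the eigenvalues of $A_N$ exceed $\max\operatorname{supp}\mu-\eta$. Since $k=o(N)$, these eventually include $\lambda_1,\dots,\lambda_k$. The same reasoning applies at the left edge, so $\max_j|a_j-a_j'|\to0$. The uniform continuity of $F$ on $\mathcal K$ now gives
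$$
\max_{j\le k}\big|F(\theta_j,a_j,\mu_{A_N})-J(\theta_j,a_j,\mu)\big|\to0 .
$$
Theorem 1 therefore follows from Theorem 2. ∎

**Remark (the variational problem of Husson and Ko).** This remark is not needed above. Let $\lambda_1\ge\dots\ge\lambda_k\ge\max\operatorname{supp}\mu$. Let $\psi,\phi,\theta$ be the decreasingly ordered spectra of $k\times k$ matrices $B\ge0$, $W>0$ and $B+W$. The inequality that [HK] derives from the fixed-rank theorem is
$$
\sum_j\Big(\lambda_j\psi_j+J(\phi_j,\lambda_k,\mu)+\log\frac{\phi_j}{\theta_j}\Big)\le\sum_jJ(\theta_j,\lambda_j,\mu).
$$
To prove it directly, take any $z_j>\lambda_j$, and let $\pi$ be as in the proof of Lemma 5. Bound $J(\phi_j,\lambda_k,\mu)$ by taking $z=z_{\pi(j)}$ in (7), and then apply (2). The left side is at most
$$
\sum_j\Big(z_j\theta_j-1-\log\theta_j-\int\log(z_j-x)\,d\mu(x)\Big).
$$
By (7), the infimum of this expression over the $z_j$ is the right side.
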